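\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\Db}{D_{\partial}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{outline}{Outline}

\begin{document}
\title[The threshold theorem for fill-ins]{A short proof of the threshold
theorem for fill-ins of nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a metric of positive Gauss curvature on a 2-sphere $\Sigma$,
and let $H$ be a positive function. Jauregui proved that there is a threshold
$\lambda_0>0$ such that the data $(\Sigma,\gamma,\lambda H)$ has a fill-in of
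nonnegative scalar curvature with nonempty minimal inner boundary exactly when
$\lambda<\lambda_0$, and has no such fill-in, with or without inner boundary,
when $\lambda>\lambda_0$.

We give a short proof in which every deformation of the metric is explicit.
The only equations solved are two linear boundary value problems, one for the
Laplacian and one for the Dirac operator. No gluing theorem, local scalar
curvature deformation theorem, geometric measure theory, or Shi--Tam inequality
is needed.
\end{abstract}

\maketitle

\section{Introduction}
In general relativity, a bounded piece of a time-symmetric slice with
nonnegative energy density is modeled by a compact Riemannian 3-manifold of
nonnegative scalar curvature, and minimal boundary components represent
horizons. The theory of quasi-local mass asks what can be learned about such a
region from the metric and mean curvature of its outer boundary. A basic first
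question is which boundary data occur at all.

We recall the terminology of \cite{jauregui}. Metrics and functions are smooth,
$R$ denotes scalar curvature, and $\nu$ is the outward unit normal to a
boundary. Mean curvature is the trace of the second fundamental form, signed so
that it equals $2$ on the boundary of the unit ball in $\R^3$.

\begin{definition}
\textbf{Bartnik data} $(\Sigma,\gamma,H)$ consists of a 2-sphere $\Sigma$, a
metric $\gamma$ on it with Gauss curvature $K_\gamma>0$, and a function $H>0$.
A \textbf{valid fill-in} of the data is a compact, connected Riemannian
3-manifold $(\Omega,g)$ with $R\geq 0$ such that
\begin{enumerate}
\item $\Sigma$ is a component of $\partial\Omega$, with induced metric
$\gamma$ and mean curvature $H$, and
\item the rest of the boundary, which may be empty, has zero mean curvature.
\end{enumerate}
\end{definition}

\begin{definition}
Bartnik data has \textbf{positive type} if some valid fill-in has
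$\partial\Omega\neq\Sigma$, \textbf{negative type} if there is no valid
fill-in, and \textbf{zero type} otherwise.
\end{definition}

Following a suggestion of Bray, Jauregui studied the family
$(\Sigma,\gamma,\lambda H)$. His main theorem \cite[section 3]{jauregui},
restated below as Theorem \ref{thm_interval}, says that the type changes from
positive to negative at a single value $\lambda_0$. The original proof draws on
five substantial results: Corvino's local deformation of scalar curvature
\cite{corvino}, the existence and regularity of area-minimizing surfaces,
Miao's smoothing of corners \cite{miao}, the boundary deformation theorem of
Brendle, Marques, and Neves \cite{bmn}, and the Shi--Tam inequality
\cite{shi_tam}. The last of these rests in turn on the Weyl embedding theorem,
a nonlinear parabolic equation, and the positive mass theorem.

Parts of the argument have since been revisited. Mantoulidis and Miao
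\cite[section 2]{mm} give a streamlined doubling argument, which still uses
corner smoothing and area minimization. Shi, Wang, Wei, and Zhu \cite{swwz}
prove monotonicity in $H$ using \cite{bmn}, and B\"ar and Hanke \cite{bh}
develop a general theory of deformations that decrease boundary mean curvature.
Hijazi and Montiel \cite{hm} obtain a spinorial inequality of Shi--Tam type.
See \cite{jmt} for estimates of $\lambda_0$, and \cite{ekm} for a spacetime
version of the existence statement for small $\lambda$.

The proof given here uses none of the five results above. It has three parts,
and we indicate the origin of each.
\begin{enumerate}
\item We lower the mean curvature and create horizons by a single operation,
replacing $dt^2+G_t$ by $w^{-1}dt^2+G_t$. This is Bartnik's quasi-spherical
ansatz \cite{bartnik}; Jauregui used it with $w=w(t)>0$ to multiply $H$ by a
constant. We allow $w$ to vary along the slices, and we allow it to vanish.
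The resulting horizons are explicit versions of the neck and doubling
constructions of Gromov and Lawson \cite{gl_neck,gl_double}.
\item We raise the mean curvature by doubling across a horizon and making a
conformal change. This strategy is Jauregui's, after Bunting and
Masood-ul-Alam \cite{bma}. The point that we believe is new is to smooth the
double in a harmonic coordinate. That coordinate remains exactly harmonic after
the smoothing, so the conformal factor can simply be written down.
\item We bound $\lambda$ from above by the argument of Hijazi and Montiel
\cite{hm}, which descends from \cite{witten,hmz}. We claim no novelty for it,
and include its few lines in full.
\end{enumerate}
Beyond the standard formulas, the analytic input consists of the Dirichlet
problem for the Laplacian, the maximum principle with Hopf's lemma, and the
Fredholm alternative for one local boundary condition for the Dirac operator.

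\begin{outline}
Section \ref{sec_deform} shows that the mean curvature of a valid fill-in can
always be lowered, and can be raised when there is a horizon. Section
\ref{sec_interval} gives the upper bound and proves the theorem, and section
\ref{sec_remarks} contains some remarks. The appendices state the standard
facts we use about curvature and spinors.
\end{outline}

\section{Deformations of valid fill-ins}
\label{sec_deform}

\subsection{Changing the lapse}
Suppose $g=dt^2+G_t$ on the product of a closed surface with an interval. Let
$K_t$, $\Delta_t$, and $H_t$ be the Gauss curvature, Laplacian, and mean
curvature (in the direction $\partial_t$) of the slices. For a positive
function $w$, set
$$g_w=w^{-1}dt^2+G_t.$$
The slices keep their metrics, and their mean curvature becomes
$\sqrt w\,H_t$. Applying \eqref{eqn_lapse} to both $g$ and $g_w$ shows that
$g_w$ has scalar curvature
\begin{equation}
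\label{eqn_w}
R_w=wR+2(1-w)K_t-H_t\,\partial_t w-2\sqrt w\,\Delta_t\big(w^{-1/2}\big).
\end{equation}
As in the Schwarzschild metric, a zero of $w$ is a horizon.

\begin{obs}
\label{obs_horizon}
Suppose $w=w(t)$ has a simple zero at $t=a$. Then on the side where $w>0$, the
metric $g_w$ is smooth up to $\{t=a\}$ in the coordinate $\tau=|t-a|^{1/2}$,
and this boundary is minimal.
\end{obs}
Indeed, $t=a\pm\tau^2$ and $w=\tau^2q(\tau^2)$ with $q$ smooth and positive.
Thus $g_w=4q(\tau^2)^{-1}d\tau^2+G_{a\pm\tau^2}$, and the $\tau$-derivative of
the slice metric vanishes at $\tau=0$.

\subsection{Lowering the mean curvature}
\begin{prop}
\label{prop_lower}
If $(\Sigma,\gamma,H)$ has a valid fill-in and $0<\hat H<H$ pointwise, then
$(\Sigma,\gamma,\hat H)$ has positive type.
\end{prop}
The idea is that lowering $H$ produces some positive scalar curvature, which
can then be spent on a small horizon.

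\begin{proof}
Lemma \ref{lemma_collar} below, with $\theta=\hat H/H$, gives a valid fill-in
$(\Omega,g)$ of $(\Sigma,\gamma,\hat H)$ with $R(p)>0$ at an interior point
$p$. Write $g=dr^2+G_r$ in geodesic polar coordinates about $p$. The geodesic
spheres have principal curvatures $r^{-1}+O(r)$, so $H_r=2r^{-1}+O(r)$ and, by
the Gauss equation, $K_r=r^{-2}+O(1)$. Fix $r_0>0$ so small that for
$0<r\leq 2r_0$ these coordinates are valid in the interior of $\Omega$, and
$$R>0,\qquad 2K_r-\frac{H_r}{2r}=\frac1{r^2}+O(1)>0.$$
Take a cutoff function $0\leq\chi(r)\leq1$ that equals $1$ for $r\leq r_0$ and
vanishes near $r=2r_0$. For $0<\epsilon<\sqrt{r_0}$, let
$$w=1-\epsilon\chi(r)\,r^{-1/2}.$$
Then $w$ has a simple zero at $r=\epsilon^2$ and is positive for
$r>\epsilon^2$. For $\epsilon^2<r\leq r_0$, equation \eqref{eqn_w} reads
$$R_w=wR+\epsilon r^{-1/2}\Big(2K_r-\frac{H_r}{2r}\Big)>0.$$
For $r_0\leq r\leq 2r_0$ we have $R_w\to R>0$ uniformly as $\epsilon\to0$. So
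for small $\epsilon$, we delete the ball $\{r<\epsilon^2\}$ and replace $g$ by
$g_w$ on $\{\epsilon^2\leq r\leq 2r_0\}$. By Observation \ref{obs_horizon}, the
result is a valid fill-in with a new minimal boundary sphere.
\end{proof}

Here is the lemma just used. The case $\theta\equiv0$ will be needed in the
next subsection.

\begin{lemma}
\label{lemma_collar}
Let $(\Omega,g)$ be a compact 3-manifold with $R\geq0$, and let $F$ be a
boundary component with mean curvature $H_F>0$. Let $\theta$ be a function on
$F$ with either $0<\theta<1$ or $\theta\equiv0$. Then $g$ can be modified in a
collar of $F$, keeping $R\geq0$ and the induced metric on $F$, so that $F$ has
mean curvature $\theta H_F$ and $R>0$ at some interior point.
\end{lemma}

\begin{proof}
Write $g=dt^2+G_t$ on a collar $F\times[-t_0,0]$, with $F=\{t=0\}$ and $t_0$ so
small that $H_t>0$. Let $f=1-\theta^2>0$. For $0<\delta<t_0$, define
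$$w=1-f\beta(t),\qquad
\beta(t)=\begin{cases}e^{t/(t+\delta)},&-\delta<t\leq0,\\
0,&t\leq-\delta.\end{cases}$$
The function $\beta$ is smooth, $\beta(0)=1$, and $0\leq\beta<1$ for $t<0$.
Moreover $\beta'\geq\beta/\delta$, because
$\beta'=\delta(t+\delta)^{-2}\beta$ for $t>-\delta$. Hence $g_w=g$ for
$t\leq-\delta$, and $g_w$ gives $F$ its original metric and the mean curvature
$\theta H_F$. (If $\theta\equiv0$, this is Observation \ref{obs_horizon}.)

The last term of \eqref{eqn_w} vanishes if $\theta\equiv0$. Otherwise
$w\geq\min\theta^2>0$, and
$$2\sqrt w\,\Delta_t\big(w^{-1/2}\big)
=\frac{\beta\,\Delta_tf}{w}+\frac{3\beta^2|df|_{G_t}^2}{2w^2}=O(\beta)$$
uniformly in $\delta$. Also $2(1-w)K_t=O(\beta)$ and $wR\geq 0$. In both cases,
then, there is a constant $C$ independent of $\delta$ such that
$$R_w\geq fH_t\beta'-C\beta\geq\big(\delta^{-1}\min(fH_t)-C\big)\beta.$$
For small $\delta$ this is nonnegative, and positive where $\beta>0$.
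\end{proof}

\subsection{Raising the mean curvature}
\begin{prop}
\label{prop_raise}
If $(\Sigma,\gamma,H)$ has positive type, then $(\Sigma,\gamma,\hat H)$ has a
valid fill-in for some function $\hat H$ with $\hat H>H$ pointwise.
\end{prop}
The idea is to double the fill-in across its minimal boundary. Rounding off the
crease costs a bounded amount of scalar curvature in a thin band. A concave,
increasing function of a harmonic coordinate, used as a conformal factor,
repays this cost and raises the mean curvature of $\Sigma$ at the same time.

\begin{proof}
Let $(\Omega,g)$ be a valid fill-in with $S=\partial\Omega\sm\Sigma$ nonempty.

\emph{Step 1: A harmonic coordinate.}
Let $v$ be the harmonic function with $v=1$ on $\Sigma$ and $v=0$ on $S$. By
the maximum principle and Hopf's lemma, $0<v<1$ in the interior,
$\partial_\nu v>0$ on $\Sigma$, and $\partial_\nu v<0$ on $S$. For small $a>0$,
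the flow of $\nabla v/|\nabla v|^2$ therefore identifies $\{v\leq a\}$ with
$S\times[0,a]$, and there
$$g=N_t^2\,dt^2+G_t,\qquad t=v,$$
for positive functions $N_t$ on $S$. For any metric of this form,
\begin{equation}
\label{eqn_harmonic}
\Delta t=0\quad\Longleftrightarrow\quad
N_t^{-1}\sqrt{\det G_t}\ \text{ is independent of }t.
\end{equation}
Let $h_t$ and $H_t$ be the second fundamental form and mean curvature of the
slices. Since $S$ is minimal, $H_t=O(t)$.

\emph{Step 2: The double.}
Glue $\Omega$ along $S$ to a second copy $\Omega'$, obtaining a connected
manifold $M$ with boundary $\Sigma\cup\Sigma'$. Define $s:M\to[-1,1]$ by $s=v$
on $\Omega$ and $s=-v$ on $\Omega'$. The identification
$\{|s|\leq a\}=S\times[-a,a]$ gives $M$ a smooth structure in which $s$ is
smooth. On this set the doubled metric is $N_{|s|}^2ds^2+G_{|s|}$.

Fix a smooth function $\sigma_1$ on $\R$ with $\sigma_1(y)=|y|$ for $|y|\geq1$
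and $0\leq\sigma_1(y)\leq1$ for $|y|\leq 1$. For $0<\delta<a$, put
$\sigma(s)=\delta\sigma_1(s/\delta)$. Let $g_\delta$ be the smooth metric on
$M$ given by
$$g_\delta=N_{\sigma(s)}^2\,ds^2+G_{\sigma(s)}$$
on the band $\{|s|\leq\delta\}$, and by the doubled metric elsewhere. The
right-hand condition in \eqref{eqn_harmonic} is unaffected by substituting
$\sigma(s)$ for $t$. Hence \emph{$s$ is $g_\delta$-harmonic on all of $M$.}

Outside the band, the scalar curvature $R_\delta$ of $g_\delta$ is nonnegative.
Inside it, the slices have second fundamental form $\sigma'h_\sigma$ and mean
curvature $\sigma'H_\sigma$. Since $\sigma'=O(1)$, $\sigma''=O(\delta^{-1})$,
and $H_\sigma=O(\delta)$,
$$\partial_s(\sigma'H_\sigma)
=\sigma''H_\sigma+(\sigma')^2\,\partial_tH_t\big|_{t=\sigma}=O(1).$$
So every term of \eqref{eqn_lapse} is bounded independently of $\delta$. As
$|\nabla s|=N_\sigma^{-1}$ is uniformly positive on the band, there is a
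constant $C>0$, independent of $\delta$, with
\begin{equation}
\label{eqn_band}
R_\delta\geq-C|\nabla s|^2\qquad\text{on }\{|s|\leq\delta\}.
\end{equation}

\emph{Step 3: The conformal factor.}
Fix a cutoff function $0\leq\eta\leq1$ that equals $1$ on $[-1,1]$ and vanishes
outside $[-2,2]$. Define $U$ on $[-1,1]$ by
$$U''(s)=-C\eta(s/\delta),\qquad U(1)=1,\qquad U'(1)=\delta.$$
Then $\delta\leq U'\leq(1+4C)\delta$, so the function $u=U(s)$ on $M$ satisfies
$u=1+O(\delta)$, and $0<u\leq1$ for small $\delta$. Because $s$ is harmonic,
$$-8\Delta u+R_\delta u=8C\eta(s/\delta)|\nabla s|^2+R_\delta u,$$
which is nonnegative by \eqref{eqn_band}. By \eqref{eqn_conformal}, the metric
$u^4g_\delta$ has nonnegative scalar curvature. On $\Sigma$ it induces the
metric $\gamma$ and the mean curvature
$$\hat H=H+4\delta\,\partial_\nu v>H.$$
On $\Sigma'$ we have $\partial_\nu u=O(\delta)$, so the mean curvature is
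$H+O(\delta)$, which is positive for small $\delta$. Lemma \ref{lemma_collar},
with $F=\Sigma'$ and $\theta\equiv0$, now makes $\Sigma'$ minimal. This gives a
valid fill-in of $(\Sigma,\gamma,\hat H)$.
\end{proof}

\section{The interval of positivity}
\label{sec_interval}
It remains to find an obstruction to large mean curvature. Orient $\Sigma$.
A 2-sphere has only one spin structure, so its half-spinor bundles and its
Dirac operator $\Db$ depend only on $\gamma$, and not on any fill-in. The next
inequality and its proof are those of \cite[Proposition 9]{hm}, adapted to
allow minimal boundary components and non-orientable fill-ins.

\begin{prop}[Hijazi--Montiel]
\label{prop_bound}
If $(\Sigma,\gamma,H)$ has a valid fill-in, then every positive half-spinor
field $\varphi$ on $(\Sigma,\gamma)$ satisfies
$$\int_\Sigma H|\varphi|^2\,dA_\gamma
\leq4\int_\Sigma H^{-1}|\Db\varphi|^2\,dA_\gamma.$$
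\end{prop}

\begin{proof}
Let $(\Omega,g)$ be a valid fill-in. If it is not orientable, pass to the
orientation cover, in which $\Sigma$ lifts to two copies, and call one of them
$\Sigma$. In either case we have a connected, oriented 3-manifold, hence a spin
manifold, with $R\geq0$ and with nonnegative mean curvature on every boundary
component. We use facts (S1)--(S3) of appendix \ref{appendix_spin}.

If $D\psi=0$ and $\psi_-=0$ on $\partial\Omega$, then \eqref{eqn_lich} forces
$\psi$ to be parallel and to vanish on $\Sigma$, so $\psi=0$. By (S3), there is
therefore a solution of $D\psi=0$ with $\psi_+=\varphi$ on $\Sigma$ and
$\psi_+=0$ on $\partial\Omega\sm\Sigma$. For this solution the left side of
\eqref{eqn_lich} is nonnegative, while $\partial\Omega\sm\Sigma$ contributes a
nonpositive amount to the right side. Thus
\begin{align*}
0&\leq\int_\Sigma\Big(2|\Db\varphi|\,|\psi_-|-\frac H2|\psi_-|^2
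-\frac H2|\varphi|^2\Big)dA_\gamma\\
&\leq\int_\Sigma\Big(\frac2H|\Db\varphi|^2-\frac H2|\varphi|^2\Big)dA_\gamma.
\qedhere
\end{align*}
\end{proof}

We can now prove the main result.

\begin{thm}[Jauregui \cite{jauregui}]
\label{thm_interval}
For any Bartnik data $(\Sigma,\gamma,H)$, there is exactly one $\lambda_0>0$
with the property that, for $\lambda>0$, the data $(\Sigma,\gamma,\lambda H)$
has positive type precisely when $\lambda<\lambda_0$. For every
$\lambda>\lambda_0$, this data has negative type.
\end{thm}

\begin{proof}
Uniqueness is clear. Let $I$ be the set of $\lambda>0$ for which
$(\Sigma,\gamma,\lambda H)$ has a valid fill-in.

\emph{Step 1: $I$ is nonempty.}
As in \cite{jauregui}, we perturb a cylinder. For small $\lambda$, consider on
$\Sigma\times[-1,0]$ the metric
\begin{equation}
\label{eqn_cylinder}
dt^2+\big(1+\lambda H\,(t+t^2/2)\big)\gamma.
\end{equation}
The boundary $\{t=0\}$ has metric $\gamma$ and mean curvature $\lambda H$, and
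the boundary $\{t=-1\}$ is minimal. As $\lambda\to0$, the scalar curvature
converges uniformly to $2K_\gamma>0$. So $I$ contains all small $\lambda$.

\emph{Step 2: $I$ is bounded.}
Fix a positive half-spinor field $\varphi\not\equiv0$. For $\lambda\in I$,
Proposition \ref{prop_bound} gives
$$\lambda^2\int_\Sigma H|\varphi|^2\,dA_\gamma
\leq4\int_\Sigma H^{-1}|\Db\varphi|^2\,dA_\gamma.$$
Hence $\lambda_0=\sup I$ is positive and finite. By definition, the data has
negative type for $\lambda>\lambda_0$.

\emph{Step 3: The type is positive for $\lambda<\lambda_0$.}
Choose $\mu\in I$ with $\mu>\lambda$, and apply Proposition \ref{prop_lower} to
$\lambda H<\mu H$.

\emph{Step 4: The type is not positive for $\lambda=\lambda_0$.}
If it were, Proposition \ref{prop_raise} would give a valid fill-in with mean
curvature $\hat H>\lambda_0H$. Since $\Sigma$ is compact, $\hat H>\mu H$ for
some $\mu>\lambda_0$. Then $\mu\in I$ by Proposition \ref{prop_lower},
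contradicting the choice of $\lambda_0$.
\end{proof}

\section{Concluding remarks}
\label{sec_remarks}
The hypothesis $K_\gamma>0$ entered only in Step 1 of the last proof. It can be
weakened to the condition, familiar from the work of Mantoulidis and Schoen
\cite{ms}, that $-\Delta_\gamma+K_\gamma$ have first eigenvalue $\mu_1>0$. To
see this, let $N>0$ be a first eigenfunction, and replace $dt^2$ by $N^2dt^2$
and $H$ by $NH$ in \eqref{eqn_cylinder}. The boundary data is unchanged, and by
\eqref{eqn_lapse} the scalar curvature converges to $2\mu_1$ as $\lambda\to0$.

Two facts used in the original proof are bypassed here, not reproved: that
valid fill-ins of zero type data are static vacuum, and the Shi--Tam bound on
$\lambda_0$. They are needed for the applications to quasi-local mass in
\cite{jauregui}, but not for Theorem \ref{thm_interval}. Like the original
proof, ours does not decide whether $(\Sigma,\gamma,\lambda_0H)$ has zero or
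negative type, which is \cite[Problem 2]{jauregui}.

\appendix
\section{Curvature formulas}
\label{appendix_formulas}
Let $g=N^2dt^2+G_t$ on the product of a surface with an interval, where $N$ is
any positive function. The slices have second fundamental form
$h_t=\frac1{2N}\partial_tG_t$, with trace $H_t$. Combining the Gauss equation
with the formula for the variation of mean curvature gives
\begin{equation}
\label{eqn_lapse}
R=2K_t-H_t^2-|h_t|^2-\frac2N\,\partial_tH_t-\frac2N\,\Delta_tN.
\end{equation}
For a function $u>0$ on a 3-manifold $(\Omega,g)$, the scalar curvature and
boundary mean curvature of $u^4g$ are, respectively,
\begin{equation}
\label{eqn_conformal}
u^{-5}(-8\Delta u+Ru)\qquad\text{and}\qquad
u^{-2}H_{\partial\Omega}+4u^{-3}\partial_\nu u.
\end{equation}

\section{Spinors on a manifold with boundary}
\label{appendix_spin}
Let $(\Omega,g)$ be a compact Riemannian spin 3-manifold with boundary, with
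Dirac operator $D$. The following standard facts hold without any curvature
assumption; see \cite[sections 3, 5, and 6]{hm}, and \cite[section 7]{bb} for
the elliptic theory.

\begin{enumerate}
\item[(S1)] The spinor bundle of $\Omega$ restricts to the spinor bundle of
$\partial\Omega$. Along the boundary, spinors split orthogonally into
half-spinors, $\psi=\psi_++\psi_-$, according to the eigenspaces of Clifford
multiplication by $i\nu$. The intrinsic Dirac operator $\Db$ of the boundary is
formally self-adjoint and interchanges the two summands.

\item[(S2)] If $D\psi=0$, the integrated Schr\"odinger--Lichnerowicz formula,
together with (S1), gives
\begin{equation}
\label{eqn_lich}
\int_\Omega\Big(|\nabla\psi|^2+\frac R4|\psi|^2\Big)dV
=\int_{\partial\Omega}\Big(2\Re\langle\Db\psi_+,\psi_-\rangle
-\frac{H_{\partial\Omega}}2|\psi|^2\Big)dA.
\end{equation}

\item[(S3)] The boundary conditions $\psi_+=0$ and $\psi_-=0$ are elliptic for
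$D$ and adjoint to each other. Hence the Fredholm alternative applies: if
$\psi=0$ is the only smooth solution of $D\psi=0$ with $\psi_-=0$ on
$\partial\Omega$, then $D\psi=0$ has a smooth solution with any prescribed
smooth boundary value of $\psi_+$.
\end{enumerate}

\end{document}
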